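\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\T}{\mathbb{T}}
\newcommand{\se}{\sigma_{\mathrm{e}}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{Normalized Orbit Frames from Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tian's theorem that a closed subset of the unit
circle is the essential spectrum of a normal operator with a normalized orbit
frame precisely when it has positive measure. The examples are explicit, and
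both frame bounds are comparable to the reciprocal of that measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

In dynamical sampling one tries to recover a vector from its inner products
with the iterates $T^{n}g$ of a fixed vector $g$ \cite{ACMT17}. If only the
directions of the iterates are kept, the relevant family is the normalized
orbit
\[
x_{n}:=\frac{T^{n}g}{\norm{T^{n}g}},\qquad n\geq0.
\]
Here $T$ is a bounded operator on a Hilbert space $H$, and it is understood
that no $T^{n}g$ vanishes. The family is a frame with bounds $A,B>0$ if
\[
A\norm{f}^{2}\leq\sum_{n\geq0}\left|\ip{x_{n}}{f}\right|^{2}\leq B\norm{f}^{2},
\qquad f\in H,
\]
and a Bessel sequence with bound $B$ if the second inequality holds.

Self-adjoint operators have no normalized orbit frames \cite{ACCMP17}. The
same was expected of normal operators \cite{ACKM26}, until Krishtal and
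Pfander \cite{KP26} found a diagonal counterexample. Tian \cite{Tia26a} then
posed and solved the following problem.

\begin{problem}\label{prob:1-1}
Describe the closed subsets $E$ of the unit circle $\T$ such that $E=\se(T)$
for some normal operator $T$ having a normalized orbit frame.
\end{problem}

Write $m$ for normalized Haar measure on $\T$. By
\cite[Theorem 4.5]{Tia26a}, the solutions are the sets with $m(E)>0$. Every
upper frame bound satisfies $Bm(E)\geq1$, and there are examples with
$a\leq A\leq B\leq C/m(E)$, where $a,C>0$ are absolute constants.

We give a shorter proof of all these assertions (Theorem~\ref{thm:4-1}). It
also improves the lower frame bound to order $1/m(E)$, since our examples have
\[
A=\frac{1}{300\,m(E)},\qquad B=\frac{10^{8}}{m(E)}.
\]
No attempt is made to optimize the constants.

For necessity, we use that a Bessel sequence tends weakly to zero, so the
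spectrum away from $E$ has no effect on the tail of the orbit
(Section~\ref{sec:2}). For sufficiency, we place the eigenvalues at points
$e^{-1/N_{k}}\omega$, where $N_{k}$ grows geometrically and $\omega$ is an
$N_{k}$-th root of unity. For a suitable vector $h$, the weighted orbit
$nT^{n}h$ is a frame with absolute bounds, \emph{whichever roots are used}.
This follows from the finite Parseval identity and the Cauchy--Schwarz
inequality (Section~\ref{sec:3}). If we use the roots close to $E$, then
$\norm{nT^{n}h}^{2}$ is comparable to $m(E)$, and normalizing finishes the
proof (Section~\ref{sec:4}).

\subsection*{Literature context}

The proof of necessity in \cite{Tia26a} first shows that the spectral measure
is atomic, by means of an associated space of analytic functions. It then
passes to weak limits of measures and applies the Fej\'er--Riesz theorem. We
keep its central idea, which is to test the Bessel inequality on the vectors
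$p(T)x_{n}$ for polynomials $p$, and do without those steps.

The construction in \cite{Tia26a} starts from a maximal hyperbolically
separated set. It needs area and covering estimates for this set, moment
estimates, and a Riesz sequence theorem for reproducing kernels. None of these
is used here. We do retain the idea of comparing $\norm{T^{n}g}$ with a fixed
power of $n$, and the size of the weights, of order $(1-|\lambda|)^{3}$ at an
eigenvalue $\lambda$.

Roots of unity on concentric circles were used for this problem by Krishtal
and Pfander \cite{KP26}, whose example has essential spectrum $\T$. From them
we also take the plan of letting each circle dominate during one full period,
and of obtaining the upper bound by a Schur test. They control the exact
normalization through the upper envelope of a family of affine functions, and
obtain the lower bound by perturbing an orthonormal basis. In our version all
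the circles are governed by dilates of the single function $te^{-t}$, and one
estimate serves for both frame bounds.

In the language of function theory, Section~\ref{sec:3} exhibits an
interpolating sequence for a weighted Bergman space. Such sequences are
classical \cite{Roc82,Sei93}, including those made of equally spaced points on
circles \cite{DSS00}, but we need no result from that theory. Finally, the
sequel \cite{Tia26b} obtains nearly tight normalized orbit frames from a
selection theorem of Kadison--Singer type. Its main theorem prescribes the
moduli of the eigenvalues instead of the essential spectrum.

\section{The spectral obstruction}\label{sec:2}

Inner products are linear in the second variable. We use the standard
description of the essential spectrum of a normal operator $T$. A point lies
outside $\se(T)$ if and only if it has a neighborhood whose spectral
projection has finite rank; see \cite[Chapter XI, \S4]{Con90}. In particular,
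if $T$ is diagonal with simple eigenvalues, then $\se(T)$ is the set of their
accumulation points.

\begin{thm}\label{thm:2-1}
Let $T$ be normal with $\se(T)=E\subset\T$. If a normalized orbit $(x_{n})$ of
$T$ is a Bessel sequence with bound $B$, then $Bm(E)\geq1$.
\end{thm}

\begin{proof}
Let $\psi$ be a continuous function on $\mathbb{C}$ that vanishes on $E$. For
$\varepsilon>0$, the compact set $\{z\in\sigma(T):|\psi(z)|\geq\varepsilon\}$
misses $E$, so its spectral projection has finite rank. Thus $\psi(T)$ is a
compact operator. The Bessel inequality gives $x_{n}\to0$ weakly, and hence
\begin{equation}\label{eq:2-1}
\ip{x_{n}}{\psi(T)x_{n}}\longrightarrow0.
\end{equation}

Taking $\psi=|z|^{2}-1$, we get $\norm{Tx_{n}}\to1$. Since
$Tx_{n}=\norm{Tx_{n}}x_{n+1}$, it follows that $T^{j}x_{n}-x_{n+j}\to0$ in
norm for each fixed $j$. For a polynomial $p=\sum c_{j}z^{j}$, the Bessel
inequality in its synthesis form therefore gives
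\[
\limsup_{n\to\infty}\norm{p(T)x_{n}}^{2}
=\limsup_{n\to\infty}\norm{\sum\nolimits_{j}c_{j}x_{n+j}}^{2}
\leq B\sum\nolimits_{j}|c_{j}|^{2}=B\int_{\T}|p|^{2}\,dm.
\]
Suppose that $|p|\geq1$ on $E$. Then $\psi=\max(1-|p|^{2},0)$ vanishes on $E$,
and $1\leq|p|^{2}+\psi$ everywhere. So
$1\leq\norm{p(T)x_{n}}^{2}+\ip{x_{n}}{\psi(T)x_{n}}$, and \eqref{eq:2-1} yields
\begin{equation}\label{eq:2-2}
1\leq B\int_{\T}|p|^{2}\,dm.
\end{equation}
This excludes $E=\emptyset$, where $p=0$ would be allowed.

For $\delta>0$, put $u_{\delta}=\max(1-\operatorname{dist}(\cdot,E)/\delta,0)$.
Approximate $u_{\delta}+\delta$ within $\delta$ on $\T$ by a trigonometric
polynomial, and multiply by a power of $z$. This gives a polynomial $p$ with
$u_{\delta}\leq|p|\leq u_{\delta}+2\delta$ on $\T$. By \eqref{eq:2-2},
$1\leq B\int(u_{\delta}+2\delta)^{2}\,dm$. Since $E$ is closed, the integral
tends to $m(E)$ as $\delta\to0$.
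\end{proof}

Scaling $T$ by a positive number does not affect its normalized orbits. The
next statement therefore shows that the restriction $E\subset\T$ in
Problem~\ref{prob:1-1} loses nothing. It is known from
\cite[Theorem 2.3]{Tia26a} (see also \cite{Yu25}) and is not needed for
Theorem~\ref{thm:4-1}, but it too has a quick proof.

\begin{prop}\label{prop:2-2}
If $T$ is normal, $\norm{T}=1$, and a normalized orbit $(x_{n})$ of $T$ is a
frame, then $\se(T)\subset\T$.
\end{prop}

\begin{proof}
Let $P_{r}$ be the spectral projection of $\{|z|\leq r\}$, and fix $0<r<s<1$.
Since $P_{s}\neq I$ and the orbit of $g$ is complete, $P_{s}g\neq g$. Now
$\norm{T^{n}g}\geq s^{n}\norm{g-P_{s}g}$ and
$\norm{P_{r}T^{n}g}\leq r^{n}\norm{g}$, so $\norm{P_{r}x_{n}}=O((r/s)^{n})$.
Summing the lower frame inequality over an orthonormal basis of $P_{r}H$ gives
\[
A\operatorname{rank}P_{r}\leq\sum_{n\geq0}\norm{P_{r}x_{n}}^{2}<\infty.
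\]
As $r<1$ was arbitrary, $\se(T)$ misses the open unit disk.
\end{proof}

\section{The weighted orbit}\label{sec:3}

Let $Q=1000$, let $N$ be any positive integer, and set
\[
N_{k}:=NQ^{k},\qquad r_{k}:=e^{-1/N_{k}},\qquad k\geq0.
\]
For each $k$, let $\Omega_{k}$ be any nonempty set of $N_{k}$-th roots of
unity. Put
\[
\Lambda:=\left\{r_{k}\omega:k\geq0,\ \omega\in\Omega_{k}\right\},
\]
and let $T$ be multiplication by $z$ on $\ell^{2}(\Lambda)$. This is an
invertible diagonal operator with simple eigenvalues. Define
$h(r_{k}\omega):=N_{k}^{-3/2}$, so that
$\norm{h}^{2}\leq\sum N_{k}^{-2}<\infty$. The vectors
\[
y_{n}:=nT^{n}h,\qquad n\geq N,
\]
have coordinates
\begin{equation}\label{eq:3-1}
y_{n}(r_{k}\omega)=\varphi(n/N_{k})\,\frac{\omega^{n}}{\sqrt{N_{k}}},
\qquad\text{where }\varphi(t):=te^{-t}.
\end{equation}

\begin{lem}\label{lem:3-1}
For every $n\geq N$,
\begin{equation}\label{eq:3-2}
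\sum_{k\geq0}\varphi(n/N_{k})\leq3,\qquad
\max_{k\geq0}\varphi(n/N_{k})\geq\frac{1}{eQ}.
\end{equation}
If $N_{k}\leq n<2N_{k}$, then
\begin{equation}\label{eq:3-3}
\varphi(n/N_{k})\geq\frac14,\qquad
\sum_{l\neq k}\varphi(n/N_{l})\leq\frac{3}{Q-1}.
\end{equation}
\end{lem}

\begin{proof}
We have $\varphi(t)\leq\min(t,1/t)$, and the numbers $n/N_{k}$ form a
geometric progression. Hence the sum in \eqref{eq:3-2} is at most
$2\sum_{j\geq0}Q^{-j}\leq3$, and the sum in \eqref{eq:3-3} is at most
$(1+2)\sum_{j\geq1}Q^{-j}$. For the lower bounds, some $n/N_{k}$ lies in
$[1/Q,1]$, where $\varphi\geq1/(eQ)$, while on $[1,2]$ we have
$\varphi\geq2e^{-2}>1/4$.
\end{proof}

\begin{prop}\label{prop:3-2}
The sequence $(y_{n})_{n\geq N}$ is a frame for $\ell^{2}(\Lambda)$ with
bounds $1/50$ and $9$.
\end{prop}

\begin{proof}
Fix $f\in\ell^{2}(\Lambda)$, and let $f_{k}$ be its restriction to
$r_{k}\Omega_{k}$. By \eqref{eq:3-1},
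\[
\ip{y_{n}}{f}=\sum_{k\geq0}\varphi(n/N_{k})F_{k}(n),\qquad
F_{k}(n):=\frac{1}{\sqrt{N_{k}}}\sum_{\omega\in\Omega_{k}}
\overline{\omega}^{\,n}f(r_{k}\omega).
\]
Parseval's identity on the cyclic group of order $N_{k}$ says that
\begin{equation}\label{eq:3-4}
\sum_{jN_{k}\leq n<(j+1)N_{k}}|F_{k}(n)|^{2}=\norm{f_{k}}^{2},\qquad j\geq0.
\end{equation}
Set $G(n):=\sum_{k}\varphi(n/N_{k})|F_{k}(n)|^{2}$. Since
$\varphi\leq(j+1)e^{-j}$ on $[j,j+1]$, \eqref{eq:3-4} gives
\begin{equation}\label{eq:3-5}
\sum_{n\geq N}G(n)\leq\sum_{k\geq0}\norm{f_{k}}^{2}\sum_{j\geq0}(j+1)e^{-j}
=\frac{\norm{f}^{2}}{(1-e^{-1})^{2}}\leq3\norm{f}^{2}.
\end{equation}

\textbf{1.} By Cauchy--Schwarz and \eqref{eq:3-2},
$|\ip{y_{n}}{f}|^{2}\leq3G(n)$. Now \eqref{eq:3-5} gives the upper bound $9$.

\textbf{2.} Let $N_{k}\leq n<2N_{k}$. By Cauchy--Schwarz and \eqref{eq:3-3},
\[
\Big|\sum_{l\neq k}\varphi(n/N_{l})F_{l}(n)\Big|^{2}\leq\frac{3}{Q-1}\,G(n).
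\]
Using $|a+b|^{2}\geq\frac12|a|^{2}-|b|^{2}$ and $\varphi(n/N_{k})\geq1/4$, we
obtain
\[
|\ip{y_{n}}{f}|^{2}\geq\frac{1}{32}|F_{k}(n)|^{2}-\frac{3}{Q-1}\,G(n).
\]
The intervals $[N_{k},2N_{k})$ are disjoint. Summing over all of them, and
applying \eqref{eq:3-4} with $j=1$ and \eqref{eq:3-5}, we get
\[
\sum_{n\geq N}|\ip{y_{n}}{f}|^{2}
\geq\left(\frac{1}{32}-\frac{9}{999}\right)\norm{f}^{2}
\geq\frac{1}{50}\norm{f}^{2}.\qedhere
\]
\end{proof}

\section{Prescribing the essential spectrum}\label{sec:4}

It remains to choose $N$ and the sets $\Omega_{k}$, and to normalize. The
following is \cite[Theorem 4.5]{Tia26a}, with explicit constants and the
improved lower bound.

\begin{thm}\label{thm:4-1}
For a closed set $E\subset\T$, these two conditions are equivalent.
\begin{enumerate}
\item $m(E)>0$.
\item Some invertible diagonal operator $T$ with simple eigenvalues and
$\se(T)=E$ has a cyclic vector $g$ whose normalized orbit is a frame.
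\end{enumerate}
When they hold, $T$ and $g$ can be chosen so that the frame has bounds
\begin{equation}\label{eq:4-1}
A=\frac{1}{300\,m(E)}\geq\frac{1}{300},\qquad B=\frac{10^{8}}{m(E)}.
\end{equation}
On the other hand, for every normal $T$ with $\se(T)=E$, each upper bound $B$
of a normalized orbit frame of $T$ satisfies $Bm(E)\geq1$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:2-1} gives the last assertion, and with it
(2)$\Rightarrow$(1).

Assume (1). Let $d$ be arclength distance on $\T$, scaled so that $\T$ has
length one. Since $E$ is closed and $m(E)>0$, we can fix $N$ so large that the
set $U:=\{\zeta\in\T:d(\zeta,E)\leq1/N\}$ has $m(U)\leq2m(E)$. Apply
Section~\ref{sec:3} with this $N$ and
\[
\Omega_{k}:=\left\{\omega\in\T:\omega^{N_{k}}=1,\
d(\omega,E)\leq\frac{1}{2N_{k}}\right\}.
\]
The closed arcs of length $1/N_{k}$ centered at the points of $\Omega_{k}$
have disjoint interiors, cover $E$, and lie in $U$. Therefore
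\begin{equation}\label{eq:4-2}
m(E)\leq\frac{\#\Omega_{k}}{N_{k}}\leq2m(E).
\end{equation}
Also, the finite sets $\Omega_{k}$ converge to $E$ in the Hausdorff metric,
and $r_{k}\to1$. So the accumulation points of $\Lambda$ are exactly the
points of $E$, that is, $\se(T)=E$.

By \eqref{eq:3-1},
\[
\norm{y_{n}}^{2}=\sum_{k\geq0}\varphi(n/N_{k})^{2}\,\frac{\#\Omega_{k}}{N_{k}}.
\]
Combining \eqref{eq:3-2}, \eqref{eq:4-2} and $\varphi\leq1$, we get
\[
\frac{m(E)}{(eQ)^{2}}\leq\norm{y_{n}}^{2}\leq6m(E),\qquad n\geq N.
\]
The normalized orbit of $g:=T^{N}h$ is $(y_{n}/\norm{y_{n}})_{n\geq N}$. By
Proposition~\ref{prop:3-2}, it is a frame with bounds $1/(300\,m(E))$ and
$9(eQ)^{2}/m(E)<10^{8}/m(E)$. In particular it is complete, so $g$ is cyclic.
This proves (2) and \eqref{eq:4-1}.
\end{proof}

\end{document}
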